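\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\Cpct}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Bounds for the Exterior Zeros and Julia Sets of Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
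\maketitle

\begin{abstract}
Let $K$ be a plane continuum with Green's function $g$. We show that an orthogonal polynomial of any degree, for any measure on $K$, has at most $C\eps^{-1}\sqrt{\log(1/\eps)}$ zeros in $\{g\ge\eps\}$. The constant is absolute, and the order is attained. The largest possible sum of $g$ over the zeros in degree $n$ is asymptotic to $\Sigma\sqrt{(\log n)/\pi}$, where $\Sigma^2$ is the maximal asymptotic variance of a conformal map. Both results also hold for the critical points of polynomials with zeros in $K$, which gives a sharp Gauss--Lucas theorem for non-convex sets. We deduce the optimal exponential rate at which the filled Julia sets of orthogonal polynomials lose capacity away from $K$.
\end{abstract}

\section{Introduction and main results}

The zeros of the orthonormal polynomials $P_n(z)=\gamma_nz^n+\cdots$ of a measure with non-convex support can stay away from that support, and so can parts of their filled Julia sets $K_n$. We determine how large these two effects can be when the support lies in a connected set. No regularity is assumed, either of the set or of the measure.

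By a \emph{continuum} we mean a compact connected set $K\subset\C$ with more than one point and with connected complement $\Om$. We put $J=\partial K$ and write $\om$ for the equilibrium measure. Let
$$
\psi(\zeta)=\Cpct(K)\,\zeta+O(1)
$$
map $\{|\zeta|>1\}$ conformally onto $\Om$. The Green's function is given by $g(\psi(\zeta))=\log|\zeta|$ and by $g=0$ on $K$. We set $V_\eps=\{z\,|\,g(z)\ge\eps\}$. Finally, $\BB(K)$ is the class of probability measures with non-polar support contained in $K$. Zeros are always counted with multiplicity.

Our starting point is the following theorem of Fej\'er \cite{Fejer} and Widom \cite{Widom}; see also \cite[Lemma 1.1.3]{ST}.

\begin{thm}\label{FW}
For $\mu\in\BB(K)$, the zeros of $P_n$ lie in the convex hull of $K$, and the number of zeros in a given compact subset of $\Om$ is bounded independently of $n$.
\end{thm}

The second assertion underlies the general $n$th root theory in \cite{ST}. From that theory, Christiansen, Henriksen, Pedersen and Petersen \cite{CHPP} deduced that
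\begin{equation}\label{old}
\Cpct(V_\eps\cap K_n)\to0\qquad\text{if }\ \limsup\gamma_n^{1/n}<\infty .
\end{equation}
For the critical points of polynomials with zeros in $K$, the first assertion corresponds to the Gauss--Lucas theorem, and the second is also known; see \cite[Theorem 1]{HPU}. These results are qualitative. We study the extremal quantities behind them.

\begin{defn}
Let $N_K(\eps)$ be the largest number of zeros of $P_n$ in $V_\eps$, over all $n$ and all $\mu\in\BB(K)$. Furthermore, let
$$
Z_K(n)=\sup_{\mu\in\BB(K)}\ \sum_{P_n(z)=0}g(z),\qquad
Z'_K(n)=\sup_{p}\sum_{p'(z)=0}g(z),
$$
where $p$ runs through the non-constant polynomials of degree at most $n+1$ with all zeros in $K$.
\end{defn}

All three vanish for convex $K$. Our main result is the sharp form of Widom's theorem. Part (i) is proved in Section \ref{sec3} and part (ii) in Section \ref{sec4}.

\begin{thm}\label{count}
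There are absolute constants $C,c,\eps_0>0$ such that the following assertions hold.
\begin{enumerate}
\item[(i)] For every continuum $K$ and $0<\eps\le1/2$,
$$
N_K(\eps)\le \frac C\eps\sqrt{\log\frac1\eps}.
$$
\item[(ii)] For every $\eps\le\eps_0$ there is a closed quasidisk $K$ with
$$
N_K(\eps)\ge \frac c\eps\sqrt{\log\frac1\eps}.
$$
Moreover, one fixed quasidisk has this property for a sequence $\eps\to0$.
\end{enumerate}
Both parts also hold for the number of critical points in $V_\eps$ of polynomials with all zeros in $K$.
\end{thm}

The square root comes from Makarov's principle that $\log|\psi'|$ behaves like a random walk \cite{Mak85,Mak90}. We shall see that $Z_K(n)$ is essentially the expected maximum of this walk after $\log n$ steps. For this quantity we can also identify the best constant. The maximal asymptotic variance of a conformal map is
$$
\Sigma^2=\sup_{\Cpct(K)=1}\ \limsup_{t\to0}\ \frac1{2\pi\log(1/t)}\int_0^{2\pi}\bigl|\log\psi'(e^{t+i\theta})\bigr|^2d\theta .
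$$
We do not determine its value, but $0.93<\Sigma^2<1.24^2$; see Remark \ref{ivr}.

\begin{thm}\label{sum}
With suprema taken over all continua,
$$
\lim_{n\to\infty}\frac{\sup_KZ_K(n)}{\sqrt{\log n}}
=\lim_{n\to\infty}\frac{\sup_KZ'_K(n)}{\sqrt{\log n}}=\frac{\Sigma}{\sqrt\pi}.
$$
\end{thm}

Growth of order $\sqrt{\log n}$ is not confined to artificial examples. In Section \ref{sec6} we find the asymptotics of $Z_K(n)$ for every connected filled Julia set, and the order is $\sqrt{\log n}$ unless the set is a disk or a segment.

Theorem \ref{count} leads to the optimal version of \eqref{old}, proved in Section \ref{sec5}.

\begin{thm}\label{dyn}
There are absolute constants $C,c,\eps_0>0$ such that the following assertions hold.
\begin{enumerate}
\item[(i)] For every continuum $K$, every $\mu\in\BB(K)$ and $0<\eps\le1/2$,
$$
\limsup_{n\to\infty}\frac1n\log\Cpct(V_\eps\cap K_n)\le-\frac{c\,\eps^2}{\sqrt{\log(1/\eps)}}.
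$$
\item[(ii)] For every $\eps\le\eps_0$ there are a closed quasidisk $K$ and an $n$th root regular measure with support $J$ for which this upper limit is at least $-C\eps^2/\sqrt{\log(1/\eps)}$.
\end{enumerate}
\end{thm}

\section{Cauchy transforms and technical preparations}\label{sec2}

For a probability measure $\nu$ on $K$, put $C_\nu(z)=\int(z-x)^{-1}d\nu(x)$, $z\in\Om$. Weak convergence of measures gives locally uniform convergence of these functions, so Hurwitz's theorem applies to their zeros. If $\nu$ is the zero distribution of $p$, the zeros of $C_\nu$ are the critical points of $p$ in $\Om$. The corresponding link with extremal polynomials goes back to Fekete \cite{Fekete}; see also \cite{MW}. We need it in the following form.

\begin{lemma}\label{fek}
(i) If $\mu\in\BB(K)$ and $\nu=|P_n|^2\mu$, then
\begin{equation}\label{fact}
C_\nu=P_nR_n\ \text{ in }\Om,\qquad R_n(z)=\int\frac{\overline{P_n(x)}}{z-x}\,d\mu(x).
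\end{equation}
(ii) Let $z_1,\dots,z_m\in\Om$ be zeros of some $C_\nu$, and let $n\ge m$. Then there are measures in $\BB(K)$ for which $P_n$ has $m$ zeros arbitrarily close to $z_1,\dots,z_m$.
\end{lemma}
{\it Proof.} Part (i) holds because $(P_n(z)-P_n(x))/(z-x)$ has degree less than $n$ in $x$.

For (ii), choose distinct points $x_1,\dots,x_{n-m}\in K$ that are not atoms of $\nu$. Add a small multiple of $\om$ to $\nu$, remove the mass in small disks around the $x_i$, and normalize. This moves the $z_j$ arbitrarily little. Put $q=\prod(z-z_j)$ and $p=q\prod(z-x_i)$. Partial fractions give $\int(h/q)\,d\nu=0$ whenever $\deg h<m$. Thus $q$ is the monic orthogonal polynomial of degree $m$ for $|q|^{-2}\nu$.

The monic orthogonal polynomial $p_L$ of degree $n$ for $|p|^{-2}\nu+L\sum\delta_{x_i}$ satisfies
$$
\int|p_L/p|^2d\nu+L\sum|p_L(x_i)|^2\le1 .
$$
As $L\to\infty$, any limit point has the form $\tilde q\prod(z-x_i)$ with $\tilde q$ monic and $\int|\tilde q/q|^2d\nu\le1$. Hence $\tilde q=q$ and $p_L\to p$.
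\eop

In particular, $Z'_K(n)\le Z_K(n)$. In this section and the next we normalize $\Cpct(K)=1$. Constants are absolute unless a subscript indicates otherwise. We write $\av{\cdot}$ for the mean over $\theta$, $\av{\cdot}_I$ for the mean over an arc $I$, and $|I|$ for normalized length. Put
$$
W(s,\theta)=-\log|\psi'(e^{s+i\theta})|,\quad M(t,\theta)=\max_{t\le s\le1}W(s,\theta),\quad \MM_K(t)=\av{M(t,\cdot)}.
$$
The distortion theorems \cite{Duren,Pom} give $|W|\le C$ for $s\ge1$, and for $0<s\le1$,
\begin{equation}\label{koebe}
|\nabla W|\le C/s,\qquad \dist(\psi(e^{s+i\theta}),K)\asymp se^{-W(s,\theta)}\ge cs^2 .
\end{equation}
The set $\{g\le1\}$ has diameter at most $4e$. By Beurling's projection theorem, the set of $\theta$ for which $\psi(e^{s+i\theta})$ lies in a given disk of radius $r$ has measure at most $C\sqrt r$. Consequently,
\begin{equation}\label{beur}
\av{\log^2|\psi(e^{s+i\theta})-z_0|}\le C\qquad(0<s\le1,\ g(z_0)\le1).
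\end{equation}

\begin{prop}\label{key}
For every continuum $K$ and $n\ge3$,
$$
\MM_K(1/n)-C\log\log n\le Z'_K(n)\le Z_K(n)\le\MM_K(1/n)+C\log\log n .
$$
\end{prop}
{\it Proof.} Write $z_\theta=\psi(e^{t+i\theta})$. Since $\zeta C_\nu(\psi(\zeta))\to1$ at infinity, Jensen's formula reads
\begin{equation}\label{jensen}
\sum_{C_\nu(z)=0}(g(z)-t)^+=t+\av{\log|C_\nu(z_\theta)|}.
\end{equation}

For the upper bound take $t=1/n$, and fix $x\in K$ and $r>0$. If $|z_\theta-x|<r$, the ray $s\mapsto\psi(e^{s+i\theta})$, $s>t$, crosses the circle $\partial\D(x,r)$. At any such crossing, $|\nabla\arg\psi^{-1}|\le e^W\le Ce^{M(t,\theta)}$. Changing variables from $\theta$ to arc length on the circle, we get
$$
\int_{|z_\theta-x|<r}e^{-M(t,\theta)}d\theta\le Cr .
$$
As $ct^2\le|z_\theta-x|\le4e$, summation over dyadic $r$ gives $\av{e^{-M}|z_\theta-x|^{-1}}\le C\log n$. We integrate with respect to $\nu$ and use the concavity of the logarithm:
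$$
\av{\log|C_\nu(z_\theta)|}\le\MM_K(t)+\log\av{e^{-M}|C_\nu(z_\theta)|}\le\MM_K(t)+\log(C\log n).
$$
Since $nt=1$, the upper bound follows from \eqref{jensen} and Lemma \ref{fek}(i).

For the lower bound we may assume that $T=\log n$ is large. Choose $t=2^{-k-1}$ with $T^3/n\le t<2T^3/n$, and let $I$ run through the dyadic arcs of generations $0,\dots,k$. Put $\zeta_I=e^{|I|+i\theta_I}$, where $\theta_I$ is the midpoint of $I$. Let $x_I\in K$ be nearest to $\psi(\zeta_I)$, at distance $d_I$. We claim that
\begin{equation}\label{praw}
\av{|z_\theta-x_I|^{1/4}}_I\le Cd_I^{1/4}.
\end{equation}
This is clear if $d_I\ge1$. Otherwise choose $y\in K$ with $|\psi(\zeta_I)-y|\ge1$. The function $(\psi-x_I)/(\psi-y)$ is univalent and omits $0$ and $\infty$. By the theorems of Prawitz and Koebe, any such function $u$ on the unit disk satisfies $\av{|u|^{1/4}}\le C|u(0)|^{1/4}$. We apply this in the disk $\{|\zeta|>e^t\}\cup\{\infty\}$ with base point $\zeta_I$. The Poisson kernel is at least $c/|I|$ on $I$, and \eqref{praw} follows.

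Bounding a maximum by a sum, we obtain from \eqref{praw} that
$$
\av{\max_{I\ni\theta}\log(|z_\theta-x_I|/d_I)}\le4\log(C(k+1)).
$$
By \eqref{koebe}, $M(t,\theta)\le\max_{I\ni\theta}\log(|I|/d_I)+C$ and $\MM_K(1/n)\le\MM_K(t)+C\log T$. Thus
\begin{equation}\label{near}
\av{\max_I\log\frac{|I|}{|z_\theta-x_I|}}\ge\MM_K(1/n)-C\log T .
\end{equation}

Let $A_I=\lfloor n|I|/(2k+2)\rfloor$, so that $A_I\ge T$ and $\sum A_I\le n/2$. Choose $a_I\in\{0,\dots,A_I\}$ independently and uniformly, and put
$$
R(z)=\frac1n\sum_I\frac{a_I}{z-x_I}.
$$
Conditioning on all coefficients but $a_I$, we see that $|R(z_\theta)|\ge A_I/(Tn|z_\theta-x_I|)$ with probability at least $1-3/T$. Since $\log(1/|z_\theta-x_I|)\le CT$, it follows that
$$
\E\log^+|R(z_\theta)|\ge\max_I\log\frac{|I|}{|z_\theta-x_I|}-C\log T .
$$
By \eqref{near}, we can fix the $a_I$ so that $\av{\log^+|R(z_\theta)|}\ge\MM_K(1/n)-C\log T$.

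Finally, let $h=\lceil n/2\rceil$ and $p(z)=(z-x)^h\prod(z-x_I)^{a_I}$ with $x\in K$. For $z=z_\theta$,
$$
\int\log\bigl|R(z)(z-x)+h/n\bigr|\,d\om(x)\ge\log^+|R(z)|-C .
$$
Indeed, the integral is at least $\log|R(z)|$ because $\Cpct(K)=1$, and the integrand is at least $-\log4$ if $|R(z)|\le1/100$. Hence for some $x\in K$,
$$
\av{\log|p'(z_\theta)/(np(z_\theta))|}\ge\MM_K(1/n)-C\log T .
$$
As $\deg p\le n+1$, formula \eqref{jensen} completes the proof.
\eop

\section{Relating the zeros to the asymptotic variance}\label{sec3}

Here we prove Theorem \ref{sum} and Theorem \ref{count}(i). Put
$$
v(t)=\sup_K\av{W(t,\cdot)^2},\qquad \sigma_*^2=\limsup_{t\to0}\frac{v(t)}{\log(1/t)}.
$$
This is finite because the functions $\log\psi'$ have uniformly bounded Bloch norms \cite{Mak85}. Since $\log\psi'$ vanishes at infinity, $\av{|\log\psi'|^2}=2\av{W^2}$, and so $\Sigma^2\le2\sigma_*^2$. We shall obtain equality along the way.

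The use of local variances of Bloch martingales follows Makarov \cite{Mak90} and Ivrii \cite{Ivrii}. The next lemma is a version of Ivrii's box lemma that needs no quasiconformal extension.

\begin{lemma}\label{box}
As $L\to\infty$, uniformly in $K$, in the arc $I$ and in $\theta_I\in I$,
$$
\av{\bigl(W(|I|e^{-L},\cdot)-W(|I|,\theta_I)\bigr)^2}_I\le(\sigma_*^2+o(1))L .
$$
\end{lemma}
{\it Proof.} Let $s=|I|/L^3$, $a=e^s$, $\tau=e^{-L}$ and $\gamma(\zeta)=(a\zeta-1)/(\zeta-a)$. Then
$$
\tilde\psi=\frac{(a^2-1)\psi'(a)}{\psi\circ\gamma-\psi(a)}
$$
is the exterior map of a continuum of capacity one. It vanishes at $a$, and
$$
\frac{\psi'(\gamma(\zeta))}{\psi'(a)}=\tilde\psi'(\zeta)\,\frac{(\zeta-a)^2}{\tilde\psi(\zeta)^2}.
$$
By \eqref{beur}, the logarithm of the modulus of this function has $L^2$ norm at most $\sqrt{v(\tau)}+C$ on $|\zeta|=e^\tau$.

Substitute $e^{i\theta}=\gamma(e^{i\phi})$. Then $d\phi/2\pi=\PP_s(\theta)\,d\theta$, where $\PP_s$ is the Poisson kernel at $a$. If $|\theta|\le Ls$, then $|e^{i\phi}-a|\ge c/L$ and $cs\le|\gamma'(e^{i\phi})|\le CL^2s$. Hence $\gamma(e^{\tau+i\phi})$ is within hyperbolic distance $C\log L$ of $e^{|I|\tau+i\theta}$. We now rotate this estimate and use \eqref{koebe}. For every $\theta_0$ within $Ls$ of $I$, we get
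$$
\int_{|\theta-\theta_0|\le Ls}\bigl(W(|I|\tau,\theta)-W(|I|,\theta_I)\bigr)^2\PP_s(\theta-\theta_0)\,d\theta\le\bigl(\sqrt{v(\tau)}+C\log L\bigr)^2 .
$$
Integrate over these $\theta_0$. The lemma follows, since $Ls=o(|I|)$ and $\int_{-Ls}^{Ls}\PP_s\ge1-C/L$.
\eop

{\it Proof of Theorem \ref{sum}.} By Proposition \ref{key}, it suffices to show that $\Sigma^2=2\sigma_*^2$ and
\begin{equation}\label{goal}
\sup_K\MM_K(t)=(\sigma_*+o(1))\sqrt{\tfrac2\pi\log(1/t)} .
\end{equation}

We begin with the upper bound. Fix $\eta>0$ and a large integer $D=e^L$, and let $N=\lfloor\log(1/t)/L\rfloor$. Let $X_k(\theta)$ be the mean of $W(t,\cdot)$ over the $D$-adic arc of generation $k$ containing $\theta$. This is a martingale with $X_0=0$. By the basic property of Bloch martingales \cite{Mak90},
$$
|X_k(\theta)-W(D^{-k},\theta)|\le C\qquad(0\le k\le N).
$$
Its increments are therefore bounded by $CL$, and $M(t,\cdot)\le\max_{k\le N}X_k+CL$. By Lemma \ref{box}, the conditional variances of the increments are at most $v_1=(\sigma_*^2+\eta)L$ when $L$ is large.

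Put $Y_k=\max_{j\le k}X_j-X_k$ and $u(y,\tau)=\E|y+\sqrt\tau G|$, where $G$ is a standard Gaussian. The function $u$ is even and convex in $y$. It satisfies $u_\tau=u_{yy}/2$, $|u_{yyy}|\le C/\tau$ and $|u_{\tau\tau}|\le C\tau^{-3/2}$. Since $0\le Y_{k+1}\le|Y_k-(X_{k+1}-X_k)|$, Taylor's formula gives
$$
\av{u(Y_{k+1},\tau)}\le\av{u(Y_k,\tau+v_1)}+C_{L,\eta}/\tau\qquad(\tau\ge v_1).
$$
Taking $\tau=(N-k)v_1$ and summing, we find
$$
\av{\max_{k\le N}X_k}=\av{Y_N}\le u(0,(N+1)v_1)+O(\log N)=\sqrt{\tfrac2\pi(N+1)v_1}+O(\log N).
$$
This proves the upper bound in \eqref{goal}.

For the lower bound we use a random conformal snowflake, as introduced by Beliaev and Smirnov \cite{BS}. Choose a small $s$ and a continuum containing $0$ with $\av{W(s,\cdot)^2}\ge(\sigma_*^2-\eta)\ell$, where $\ell=\log(1/s)$. By \eqref{koebe}, the function
$$
f(w)=\log\psi(e^{w+s})+3\ell
$$
maps $\{\re w\ge-s/2\}$ univalently into the right half-plane. It commutes with translation by $2\pi i$, and for $\re w\ge0$,
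$$
|f(w)-w|\le C\ell,\qquad |f'|\le C/s,\qquad|f''/f'|\le C/s .
$$
The harmonic function $\log|f'|$ has mean zero on vertical lines. By \eqref{beur}, its variance $v_0$ on the imaginary axis is at least $(\sigma_*^2-2\eta)\ell$ for small $s$.

Let $d=\lceil\ell^3/s\rceil$, let $\alpha_0,\alpha_1,\dots$ be independent and uniform in $[0,2\pi)$, and put
$$
f_k(w)=d^{-k}\bigl(f(d^kw+i\alpha_k)-i\alpha_k\bigr),\qquad G_k=\lim_{j\to\infty}f_k\circ\dots\circ f_j .
$$
Each $f_k$ has Lipschitz constant at most $d/2$. So the limit is uniform in $\re w\ge0$, and $|G_k(w)-w|\le C\ell d^{-k}$. After normalization, $\exp G_0(\log\zeta)$ is the exterior map of a random continuum $\hat K$. Let $\hat W$ be the corresponding function $W$. We claim that
\begin{equation}\label{walk}
\hat W(d^{-k},\theta)=\sum_{j<k}\xi_j+O_s(1),\qquad \xi_j=-\log|f_j'(G_{j+1}(i\theta))| .
\end{equation}
To see this, apply the chain rule at $w=d^{-k}+i\theta$. Koebe's theorem gives $|G_k'(w)|\asymp1$, because $G_k$ commutes with translation by $2\pi id^{-k}$. For $j<k$ the Lipschitz bound gives $d^j|G_{j+1}(w)-G_{j+1}(i\theta)|\le C_s2^{j-k}$, so the remaining errors are summable.

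Fix $\theta$. The variables $\xi_j^0=-\log|f'(i\alpha_j+id^j\theta)|$ are independent and identically distributed, with mean $0$ and variance $v_0$. The difference $\xi_j-\xi_j^0$ is bounded by $C\ell/(sd)\le1$, and it has mean zero given $\alpha_{j+1},\alpha_{j+2},\dots$. We use the classical formula for the expected maximum of a random walk, and Doob's inequality in reversed time for the differences. As $N\to\infty$, this gives
\begin{align*}
\E\,\MM_{\hat K}(d^{-N})&\ge\bigl(\sqrt{2v_0/\pi}-4-o(1)\bigr)\sqrt N,\\
\bigl(\E\av{\hat W(d^{-N},\cdot)^2}\bigr)^{1/2}&\ge\bigl(\sqrt{v_0}-1-o(1)\bigr)\sqrt N .
\end{align*}
Now $\log d\sim\ell$ as $s\to0$, and $\eta$ is arbitrary. The first inequality therefore completes the proof of \eqref{goal}. The variables $\av{\hat W(d^{-N},\cdot)^2}/N$ are uniformly bounded, so the second inequality and the reverse Fatou lemma give $\Sigma^2\ge2\sigma_*^2$.
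\eop

{\it Proof of Theorem \ref{count}(i).} If $P_n$, or the derivative of a polynomial with zeros in $K$, has $m$ zeros in $V_\eps$, then so does some $C_\nu$. By Lemma \ref{fek}(ii) and Theorem \ref{sum},
$$
m\eps\le Z_K(m)\le C\sqrt{\log(m+2)},
$$
and the assertion follows.
\eop

\begin{rem}\label{ivr}
(i) The continua $\hat K$ are quasidisks. Indeed, extend $f$ periodically and quasiconformally so that it is the identity on $\re w\le-1$. At any given point, at most one factor of $f_0\circ\dots\circ f_j$ then fails to be conformal. Hence $\Sigma^2$ equals the constant $\lim_{k\to1}\Sigma^2(k)$ of \cite{Ivrii}. It is shown there that this constant governs Makarov's law of the iterated logarithm for quasidisks, and the numerical bounds quoted above are recorded.

(ii) Sharp factors $\sqrt{\log n}$ are known in two other problems: the size of level sets of logarithmic derivatives \cite{AE}, and area integrals of derivatives of Blaschke products \cite{BK}. The latter also rests on Makarov's ideas.
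\end{rem}

\section{A quasidisk with many exterior zeros}\label{sec4}

This section contains the proof of Theorem \ref{count}(ii). Theorem \ref{sum} does not imply it, because the zeros responsible for a large sum may be spread over many levels of $g$. We shall place zeros of high multiplicity at essentially one level, using pieces of measure that live on many different scales.

The first lemma produces one multiple zero, in a way that tolerates the other pieces. It is stated in a coordinate $u$ in which the point at infinity has become $u=0$.

\begin{lemma}\label{cluster}
For every $A\ge1$ there are $\kappa,\eta>0$ with the following property. Suppose $|a|\le A$ and $\re a\ge1/A$, and put $\alpha=2/\re a$. Let $\tau$ be harmonic measure for $\{\re u<-1\}$ at the point $-\alpha a$, and let $\nu=\tau+\alpha\delta_a$. Let $m\ge1$ be an integer, and let $\sigma',\sigma''$ be positive measures such that
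\begin{enumerate}
\item[(a)] $\sigma'$ is supported in $\{|u|\le A\}$ and $\int|u|\,d\sigma'\le\eta$;
\item[(b)] $\sigma''$ is supported in $\{|\re u|\le1,\ |u|\le m\}$ and
$$
\sigma''(\{j\le|u|<j+1\})\le\eta/(1+j^2)\qquad(j=0,1,\dots).
$$
\end{enumerate}
If $v=\re r$, where $r$ is a polynomial of degree at most $m$ in $1/(u-m/\kappa)$ that vanishes at $u=0$, then
$$
\Bigl|\int v\,d\nu\Bigr|+\int|v|\,d(\sigma'+\sigma'')\le\frac14\int|v|\,d\tau .
$$
\end{lemma}
{\it Proof.} Put
$$
q=\frac{u+1}{m/\kappa+1},\qquad\zeta=\frac{1+q}{1-q},\qquad\lambda(u)=m\log\zeta .
$$
The half-plane becomes the unit disk, and $r$ becomes a polynomial of degree at most $m$ in $\zeta$. Let $\kappa$ be small in terms of $A$, and set $\kappa'=m/(m/\kappa+1)\asymp\kappa$. For $|u|\le2A^2$,
\begin{equation}\label{lam}
\lambda(u)=2\kappa'(u+1)+O_A(\kappa^2),\qquad|\lambda(u)-\lambda(0)|\le C\kappa|u| .
\end{equation}
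On the support of $\sigma''$ we have $|\re\lambda|\le1$, $|\lambda|\le m$ and $|\lambda|\asymp\kappa|u+1|$.

Fix a smooth function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$
\Psi_\lambda(s)=\chi(s)e^{|s|\re\lambda+is\im\lambda},\qquad F_\lambda(\theta)=\sum_{k\in\Z}\Psi_\lambda(k/m)e^{-ik\theta}.
$$
Then $v(u)=\av{vF_{\lambda(u)}}$, the mean being taken over $\zeta=e^{i\theta}$. For a continuous, piecewise smooth $\Psi$ supported in $[-2,2]$, let $\|\Psi\|$ be the total variation of $\Psi'$. Two summations by parts give
$$
\Bigl|\sum_k\Psi(k/m)e^{-ik\theta}\Bigr|\le C\|\Psi\|\,\PP(\theta),\qquad\PP(\theta)=\frac m{1+m^2\theta^2}\quad(|\theta|\le\pi).
$$
The map $\lambda\mapsto\Psi_\lambda$ is smooth in the real sense with respect to this norm. At $u=-\alpha a$ we have $|\lambda|\le1$ and $-\re\lambda\asymp\kappa$. Hence the Poisson kernel defining $\tau$ is at least $c\kappa\PP$, and
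\begin{equation}\label{pois}
\int|v|\,d\tau\ge c\kappa\av{|v|\PP}.
\end{equation}

Now $\int v\,d\nu=v(-\alpha a)+\alpha v(a)-(1+\alpha)v(0)$. In the corresponding combination of the $\Psi_\lambda$, the terms of order zero and one in $\kappa$ cancel by \eqref{lam}. Thus
$$
\Bigl|\int v\,d\nu\Bigr|\le C_A\kappa^2\av{|v|\PP}.
$$
By \eqref{pois}, we can fix $\kappa$ so that this is at most $\frac18\int|v|\,d\tau$.

For $|u|\le A$ we have $|v(u)|=|v(u)-v(0)|\le C\kappa|u|\av{|v|\PP}$, so $\int|v|\,d\sigma'\le C\eta\av{|v|\PP}$. On the support of $\sigma''$ we have $|F_\lambda(\theta)|\le C\PP(\theta-\im\lambda/m)$, with $\PP$ extended periodically. The image of $\sigma''$ under $\im\lambda$ gives mass at most $C_\kappa\eta/(1+j^2)$ to $[j,j+1]$. Since
$$
\sum_{j\in\Z}\frac1{(1+j^2)(1+(y-j)^2)}\le\frac C{1+y^2},
$$
we get $\int|v|\,d\sigma''\le C_\kappa\eta\av{|v|\PP}$. It remains to take $\eta$ small.
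\eop

\begin{lemma}\label{glue}
Let $\nu_I\ge\tau_I$ be finitely many pairs of non-zero finite positive measures on $K$, and let $c_I\in\Om$ be distinct points. Suppose that for each $I$, and each real part $v$ of a linear combination of $(z-c_I)^{-1},\dots,(z-c_I)^{-m_I}$,
$$
\Bigl|\int v\,d\nu_I\Bigr|+\sum_{I'\ne I}\int|v|\,d\nu_{I'}\le\frac14\int|v|\,d\tau_I .
$$
Then some $C_\nu$ has a zero of order at least $m_I$ at every $c_I$.
\end{lemma}
{\it Proof.} The Hahn--Banach theorem in $L^1(\tau_I)$ gives, inductively, real functions $h_I^k$ with $|h_I^k|\le4^{-k}$ such that for all $v$ belonging to $I$,
$$
\int vh_I^1\,d\tau_I=-\sum_{I'}\int v\,d\nu_{I'},\qquad\int vh_I^{k+1}d\tau_I=-\sum_{I'\ne I}\int vh_{I'}^k\,d\tau_{I'} .
$$
The measure $\sum_I(\nu_I+\sum_kh_I^k\tau_I)$ is positive and non-zero, and it annihilates all the $v$. Normalize it.
\eop

We next build a domain that is rough on all scales, but flat to second order at the points where the multiple zeros will be attached. Let $d$ be a large multiple of $8$, and put $\ell_k=d^{-k}$ and $E_j=(\ell_j/8)\Z$. For $k\ge1$ and $\im w\ge0$, define
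$$
X_k=\{x\in\ell_k\Z\,|\,\dist(x,E_j)\ge\sqrt{\ell_j\ell_k}\ \text{ for }0\le j<k\},
$$
$$
b_k(w)=\sum_{x\in X_k}\Bigl(\frac{\ell_k}{w-x+i\ell_k}\Bigr)^3 .
$$
Until the end of the proof of Lemma \ref{rec}, constants do not depend on $d$ or on the parameter $\beta$ below, unless indicated. With $\Delta=\ell_k+\im w+\dist(\re w,X_k)$, we have
\begin{equation}\label{bk}
|b_k(w)|\le C\ell_k^2/\Delta^2,\qquad|b_k'(w)|\le C\ell_k^2/\Delta^3 .
\end{equation}

Let $s_1,s_2,\dots$ be independent and uniform on the unit circle, and put $b=\sum s_kb_k$. Then $|b'(w)|\im w\le C$. For small $\beta>0$, let $f$ be a primitive of $e^{\beta b}$ in the upper half-plane. Then $2|f''/f'|\im w\le1/2$. By the Becker--Pommerenke criterion \cite{BP}, $f$ is univalent and extends to a $3$-quasiconformal homeomorphism of $\C$. In particular, $f$ is quasisymmetric with absolute bounds. Our quasidisk is
$$
K=f(\{|w|\le3,\ \im w\le0\}).
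$$
The function $g\circ f$ is positive and harmonic in the upper half-plane. By quasisymmetry, $g(f(iR))\ge1$ for an absolute $R$. Harnack's inequality therefore gives
\begin{equation}\label{green}
g(f(w))\ge c\im w\qquad(|w|\le2,\ \im w>0).
\end{equation}

For real $x$ put $S_k(x)=-\sum_{j\le k}\re(s_jb_j(x))$. If $|x-x'|\le4\ell_k$, then \eqref{bk} shows that $S_k(x')$ and $-\re b(x'+i\ell_k)$ both differ from $S_k(x)$ by at most $C$. By Koebe's theorem and quasisymmetry,
\begin{equation}\label{size}
|f(x+h)-f(x)|\asymp\ell_ke^{-\beta S_k(x)}\qquad(|h|=\ell_k).
\end{equation}

Call $x$ \emph{$k$-good} if $\dist(x,E_j)\ge2\sqrt{\ell_j\ell_k}$ for $0\le j<k$. A $d$-adic interval $I\subset[0,1)$ of length $\ell_k$ is \emph{good} if it contains a $k$-good point. If $x$ is $k$-good, then $X_k$ contains all points of $\ell_k\Z$ within $\sqrt d\,\ell_k$ of $x$. Hence for $|w-x|\le2\ell_k$,
\begin{equation}\label{prof}
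b_k(w)=B(w/\ell_k)+O(1/d),
\end{equation}
where
$$
B(w)=\sum_{n\in\Z}\frac1{(w-n+i)^3}=4\pi^3i\sum_{n\ge1}n^2e^{2\pi in(w+i)} .
$$
On the real line, the first term of the last series is more than $100$ times the sum of the moduli of the others.

\begin{lemma}\label{flat}
Let $d$ be large and $\beta$ small. For $p\in E_j$, $j\ge1$, the series $b(p)$ converges. Put
$$
f_p(w)=\frac{f(p+\ell_jw)-f(p)}{\ell_je^{\beta b(p)}} .
$$
Then for $w=x+iy$ with $|x|\le1$ and $0<y\le1$,
\begin{align}
|b(p+\ell_jw)-b(p)|&\le C\bigl(|x|+y+\log(1+x^4/y^2)\bigr),\label{horo}\\
|f_p(w)-w|&\le|w|^2/10 .\label{par}
\end{align}
If $I=[x_I,x_I+\ell_j)$ is good, then $\im f_p(1)\ge c\beta$ for one of the four points $p=x_I+e\ell_j/8$, $e=1,3,5,7$.
\end{lemma}
{\it Proof.} For $k>j$, \eqref{bk} gives $|b_k|\le C\ell_k/\ell_j$ on the vertical ray from $p$. So $b(p)$ converges and is the limit of $b$ along that ray. We claim that
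\begin{equation}\label{der}
\ell_j|b'(p+\ell_jw)|\le C\bigl(1+\min(1/y,\,x^4/y^3)\bigr).
\end{equation}
The terms with $k\le j$ contribute $O(1)$. For $k>j$ put $\lambda=\ell_k/\ell_j$. If $\lambda\ge4x^2$, then $\Delta\ge\ell_j\sqrt\lambda/2$ and the contribution is $O(\sqrt\lambda)$. Otherwise it is $O(\lambda^2/(\lambda+y)^3)$. Summing gives \eqref{der}.

Consider the path that runs straight from $0$ to $x+i|x|$ and then vertically to $w$. Integrating \eqref{der} along it gives \eqref{horo}. For small $\beta$ we have $\int_0^\infty((1+x^4/y^2)^{C\beta}-1)\,dy=O(\beta x^2)$. So integrating $f_p'-1$ along the same path gives $|f_p(w)-w|\le C\beta|w|^2$, which proves \eqref{par}.

Expanding the exponential along the path to $w=1$, we also obtain
$$
f_p(1)=1+\beta\sum_ks_k\int_0^1\bigl(b_k(p+\ell_jx)-b_k(p)\bigr)dx+O(\beta^2).
$$
A term with $k<j$ is $O(\ell_j/\ell_k)$. A term with $k>j$ is $O(\ell_k/\ell_j)$, since $b_k$ has a primitive bounded by $C\ell_k$. If $p$ lies in a good interval of length $\ell_j$, then \eqref{prof} and $\int_0^1B=0$ give
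$$
f_p(1)=1-\beta s_jB(p/\ell_j)+O(\beta/d+\beta^2).
$$
The four choices of $p$ rotate the leading term of $B$ through multiples of a right angle, so one of them works.
\eop

For a $d$-adic interval $T\subset[0,1)$ with left endpoint $x_T$ and length $\ell_k$, put $S(T)=S_k(x_T)$. Let $S^*(T)\ge0$ be the maximum of $S$ over the $d$-adic intervals containing $T$. There is an absolute $H\ge1$ such that $S$ changes by at most $H$ from an interval to its parent.

We call $n(T)=\lfloor S^*(T)/H\rfloor$ the \emph{index} of $T$, and we call $T$ a \emph{record} if its index exceeds that of its parent. For a record, $S(T)=S^*(T)$. Records with the same index are disjoint. Using only intervals of length at least $\ell_N$, put
$$
\mathcal R_N=\sum_{\text{good records }I}|I|,\qquad\mathcal E_N=\sum_T|T|\,e^{-\beta(S^*(T)-S(T))}\ \ge\ \mathcal R_N .
$$

\begin{lemma}\label{rec}
If $d$ is large, then for all large $N$ the event
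$$
\mathcal R_N\ge c\sqrt N\quad\text{and}\quad\mathcal E_N\le C_\beta\sqrt N
$$
has probability at least $c$.
\end{lemma}
{\it Proof.} Let $\phi_i$ be the indicator of $\{\dist(x,\Z/8)<2d^{-i/2}\}$. If $x$ is not $k$-good, then $\phi_{k-j}(d^jx)=1$ for some $j<k$. So such $x\in[0,1)$ form a set of measure at most $Cd^{-1/2}$.

Moreover, the number of levels among $1,\dots,k$ at which $x$ is not good is at most $\sum_{i\ge1}\sum_{j<k}\phi_i(d^jx)$. This sum has mean at most $Ckd^{-1/2}$. As $\phi_i$ has variation at most $16$ over a period, the covariance of $\phi_i(x)$ and $\phi_i(d^nx)$ is $O(d^{-n-i/2})$. Hence the sum has standard deviation $O(\sqrt k)$. By Chebyshev's inequality, outside a set $A_k$ of measure at most $C/k$, at least half of the first $k$ levels are good.

For fixed $x$, the increments of $S_k(x)$ are independent, symmetric and bounded. By \eqref{prof}, they have variance at least $c$ at good levels. The variable $Y_k=\max_{0\le j\le k}S_j-S_k$ is the maximum of the reversed walk. The reflection principle and the Berry--Esseen theorem give, for $x\notin A_k$ and $y\ge0$,
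\begin{equation}\label{small}
\mathbb P(Y_k\le y)\le\mathbb P(|S_k|\le y+C)\le C(1+y)/\sqrt k .
\end{equation}
For $x\in T$ with $|T|=\ell_k$ we have $S^*(T)-S(T)=Y_k(x)+O(1)$. Thus \eqref{small} gives $\E\,\mathcal E_N\le C_\beta\sqrt N$.

The index increases by at most one at each step. So the total length of all records is at least $H^{-1}\int_0^1S_N^+dx-C$, whose expectation is at least $c\sqrt N$. By \eqref{small}, the expected length of the records that are not good is at most
$$
\sum_{k\le N}\bigl(Cd^{-1/2}k^{-1/2}+C/k\bigr).
$$
For large $d$ and $N$ we conclude that $\E\,\mathcal R_N\ge c\sqrt N$. Doob's inequality gives $\E\,\mathcal R_N^2\le CN$. The lemma now follows from the inequalities of Paley--Zygmund and Markov.
\eop

{\it Proof of Theorem \ref{count}(ii).} Fix $d$ and $\beta$ as in the last two lemmas; constants may now depend on them. Take $N$ large, $0<t\le d^{-2N}$, and phases $s_k$ for which the event of Lemma \ref{rec} occurs.

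\emph{Step 1: the measures.} For each good record $I$, let $p_I$ be the point given by Lemma \ref{flat}. Put
$$
z_I=f(p_I),\quad r_I=|I|\,|e^{\beta b(p_I)}|\asymp|I|e^{-\beta S(I)},\quad q_I=|I|e^{-\beta S(I)/2}.
$$
By \eqref{par} and quasisymmetry, there is a constant $0<\delta\le1/8$ with two properties:
\begin{itemize}
\item the closed disk $\overline{\D(-i\delta,\delta)}$ lies in $f_{p_I}(\{|w|\le1/16,\ \im w\le0\})$;
\item the point $f_{p_I}(1-i\delta)$ has modulus in $[1/2,2]$ and imaginary part at least $c$.
\end{itemize}
Introduce the M\"obius coordinate
$$
u_I(z)=2i\delta\,|I|e^{\beta b(p_I)}/(z-z_I).
$$
Thus $u_I(f(p_I+|I|w))=2i\delta/f_{p_I}(w)$. In this coordinate the disk above becomes $\{\re u<-1\}$, and the point above becomes a point $a_I$ with $|a_I|\le1$ and $\re a_I\ge c$.

Take the measures $\tau,\nu$ of Lemma \ref{cluster} for $a=a_I$, move them to the $z$-plane and multiply them by $q_I$. Call the results $\tau_I,\nu_I$. Then $\nu_I$ is supported in $K\cap\overline{\D(z_I,2r_I)}$ and has mass at most $Cq_I$. It consists of one atom and of $\tau_I$, which has density at most $Cq_I/r_I$ on a circle through $z_I$.

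Let $\Lambda$ be a large integer. We keep only the good records whose index lies in one residue class modulo $\Lambda$, chosen so that their total length is at least $\mathcal R_N/\Lambda$. Suppose $I'\subsetneq I$ are both kept, and put $s=(p_{I'}-p_I)/|I|$. Then $S(I')-S(I)\ge H(\Lambda-1)$. By \eqref{horo}, this is impossible for large $\Lambda$ if $|I'|\ge s^2|I|$. Hence, for large $\Lambda$,
\begin{equation}\label{nest}
|I'|\le s^2|I|,\qquad r_{I'}\le s^2r_I/10 .
\end{equation}

\emph{Step 2: larger and disjoint intervals.} For kept intervals with $I'\not\subset I$, put
$$
k(I,I')=\frac{r_I}{q_I}\int\frac{d\nu_{I'}(z)}{|z-z_I|}.
$$
We claim that, with constants independent of $\Lambda$,
\begin{equation}\label{inter}
\dist(z_I,\operatorname{supp}\nu_{I'})\ge cr_I,\qquad\sum_I|I|\sum_{I'\not\subset I}k(I,I')\le C\mathcal E_N .
\end{equation}
Note that $|I|r_I/q_I\asymp q_I$.

Suppose first that $I\subsetneq I'$, and put $s=(p_I-p_{I'})/|I'|$. By \eqref{par} and \eqref{nest}, the distance from $z_I$ to the circle of $I'$ is at least $cs^2r_{I'}\ge cr_I$. By quasisymmetry, the distance to the atom is at least $cr_{I'}$. Therefore
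$$
|I|k(I,I')\le Cq_I(q_{I'}/r_{I'})\log(2/|s|).
$$
The intervals $I\subset I'$ of a given index are disjoint, and $|x-p_{I'}|\le2|s||I'|$ for $x\in I$. So $\sum|I|\log(2/|s|)\le C|I'|$ for each index. Summing a geometric series over the indices, we get
$$
\sum_{I\subsetneq I'}|I|k(I,I')\le Cq_{I'}^2/r_{I'}\le C|I'| .
$$
These pairs thus contribute at most $C\mathcal R_N$.

Suppose next that $I$ and $I'$ are disjoint. Then $|p_I-p_{I'}|\ge(|I|+|I'|)/8$. The preimage under $f$ of the circle of $I'$ lies within $|I'|/16$ of $p_{I'}$, and that of the atom is $p_{I'}+(1-i\delta)|I'|$. Both are at distance at least $c|p_I-p_{I'}|$ from $p_I$. By quasisymmetry,
$$
\dist(z_I,\operatorname{supp}\nu_{I'})\ge c|z_I-z_{I'}|\ge cr_I,
$$
and so $|I|k(I,I')\le Cq_Iq_{I'}/|z_I-z_{I'}|$.

Let $j$ be the largest integer with $\ell_j\ge\min(1,8|p_I-p_{I'}|)$. Then $I$ and $I'$ lie in equal or adjacent intervals $T,T'$ of length $\ell_j$. By \eqref{size}, $|z_I-z_{I'}|\ge c|T|e^{-\beta S(T)}$, and likewise for $T'$. All records in $T$ have index at least $n(T)$, so
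$$
\sum_{I\subset T}q_I\le C|T|e^{-\beta S^*(T)/2}.
$$
Using $2xy\le x^2+y^2$ for adjacent intervals, we see that the disjoint pairs contribute at most
$$
C\sum_T\frac{|T|^2e^{-\beta S^*(T)}}{|T|e^{-\beta S(T)}}=C\mathcal E_N .
$$
This proves \eqref{inter}.

Now fix $A\ge1$ so that $\re a_I\ge1/A$, and so that $|u_I|\le A$ on the support of $\nu_{I'}$ whenever $I'\not\subset I$. Let $\kappa,\eta$ be given by Lemma \ref{cluster}. They do not depend on $\Lambda$. Put $m_I=\lfloor|I|/t\rfloor\ge d^N$.

\emph{Step 3: smaller intervals.} Let $I'\subsetneq I$ and $s=(p_{I'}-p_I)/|I|$. By \eqref{par} and \eqref{nest}, on the support of $\nu_{I'}$ we have $|2i\delta/u_I-s|\le s^2/2$. Hence
$$
|u_I-2i\delta/s|\le1 .
$$
Since $s^2\ge d^{-N}$, it follows that $|\re u_I|\le1$ and $|u_I|\le m_I$ there.

If $\nu_{I'}$ charges $\{j\le|u_I|<j+1\}$, then $\bigl|2\delta/|s|-j\bigr|\le2$. By \eqref{nest}, all such $I'$ lie in a set of length at most $C|I|/(1+j^2)$. Those of a given index are disjoint, and their indices are at least $n(I)+\Lambda$. Their measures therefore have total mass at most
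$$
Ce^{-\beta H\Lambda/2}q_I/(1+j^2).
$$
We fix $\Lambda$ so large that $\sigma''=q_I^{-1}\sum_{I'\subsetneq I}\nu_{I'}$ satisfies condition (b) of Lemma \ref{cluster} in the coordinate $u_I$.

\emph{Step 4: thinning.} By \eqref{inter} and Lemma \ref{rec}, the kept intervals satisfy
$$
\sum_I|I|\sum_{I'\not\subset I}k(I,I')\le C_1\sum_I|I|,
$$
where we may take $C_1\ge\eta$. Select each of them independently with probability $\rho=\eta/(2C_1)$. Then discard every selected $I$ for which the sum of $k(I,I')$ over the selected $I'\not\subset I$ exceeds $\eta$. The expected discarded length is at most $\rho^2C_1\eta^{-1}\sum|I|=\frac\rho2\sum|I|$. So there is a family $\mathcal F$ of total length at least $c\sqrt N$ such that, for each $I\in\mathcal F$, the measure
$$
\sigma'=q_I^{-1}\sum_{I'\in\mathcal F,\ I'\not\subset I}\nu_{I'}
$$
satisfies condition (a). Condition (b) persists for $\mathcal F$.

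Define $c_I$ by $u_I(c_I)=m_I/\kappa$. By \eqref{par} and Rouch\'e's theorem, $c_I=f(w_I)$ with $|w_I-p_I|\le Ct$ and $\im w_I\ge ct$. The points $p_I$ are distinct elements of $E_N$, so the $c_I$ are distinct. By \eqref{green}, $g(c_I)\ge c_0t$ for a constant $c_0>0$. Lemmas \ref{cluster} and \ref{glue} now give a probability measure $\nu$ on $K$ whose Cauchy transform has at least
$$
\sum_{I\in\mathcal F}m_I\ge c\sqrt N/t
$$
zeros in $V_{c_0t}$.

Given a small $\eps$, take $t=2\eps/c_0$ and the largest $N$ with $t\le d^{-2N}$. We conclude that
\begin{equation}\label{many}
C_\nu\ \text{ has at least }\ c\eps^{-1}\sqrt{\log(1/\eps)}\ \text{ zeros in }V_{2\eps}.
\end{equation}
Lemma \ref{fek}(ii) gives the assertion for orthogonal polynomials. Approximating $\nu$ by zero distributions of polynomials gives it for critical points. Finally, with positive probability the event of Lemma \ref{rec} occurs for infinitely many $N$. Hence one quasidisk serves for a sequence $\eps\to0$.
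\eop

\section{Results for the filled Julia sets $K_n$}\label{sec5}

We now prove Theorem \ref{dyn}. Two facts are taken from \cite[Section 2]{CHPP}. First, $\Cpct(K_n)=\gamma_n^{-1/(n-1)}$. Second, if $\mu\in\BB(K)$ and $K\subset\D(0,R)$, then $K_n\subset\D(0,R)$ for all large $n$. Since $P_n^{-1}(K_n)=K_n$, we then have $|P_n|\le R$ on $K_n$.

\medskip
{\it Proof of Theorem \ref{dyn}(i).} Let $L=V_\eps\cap\overline{\D(0,R)}$. For a probability measure $\nu$ on $K$, let $q_\nu$ be the monic polynomial whose zeros are those of $C_\nu$ in $\{g>\eps/2\}$. They lie in the convex hull of $K$, and $\deg q_\nu\le N_K(\eps/2)$ by Lemma \ref{fek}(ii). By weak compactness and Hurwitz's theorem, $|C_\nu/q_\nu|$ has a positive lower bound on $L$ that is independent of $\nu$.

If $\deg F\le n$, orthogonality gives $F(z)R_n(z)=\int F\overline{P_n}(z-x)^{-1}d\mu$. Hence
$$
|R_n(z)|\le\frac{\|F\|_K}{|F(z)|\dist(z,K)}.
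$$
Taking for $F$ the Fekete polynomials of $K$ \cite[Section 5.5]{Ransford}, we get $|R_n|\le e^{-n\eps+o(n)}$ on $L$. With $\nu=|P_n|^2\mu$, formula \eqref{fact} now shows that
$$
V_\eps\cap K_n\subset\{|q_\nu|\le e^{-n\eps+o(n)}\}.
$$
For large $n$, this set is empty if $q_\nu=1$. Otherwise its capacity is at most $\exp((-n\eps+o(n))/N_K(\eps/2))$. Theorem \ref{count}(i) finishes the proof.
\eop

{\it Proof of Theorem \ref{dyn}(ii).} Take $K$ and $\nu$ as in \eqref{many}. Sweeping $\nu$ onto $J$ does not change $C_\nu$ in $\Om$, so we assume that $\nu$ lives on $J$.

Let $n_k=2^{2^k}$, and let $X_0\subset J$ have three points. Enlarge $X_{k-1}$ to a set $X_k\subset J$ of $n_k+1$ points, choosing the new points to maximize the product of all mutual distances. The Lagrange polynomials of the new points are then bounded by $1$ on $K$. Those of the old points are obtained from their predecessors by subtracting multiples of the new ones. So the largest norm grows by a factor of at most $n_k+1$ at stage $k$, and all norms are $O(n_k^2)$.

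Put $\Pi_k=\prod_{x\in X_k}(z-x)$ and $\pi_k(x)=|\Pi_k'(x)|/\|\Pi_k\|_K$. The bound just proved and Markov's inequality for continua \cite{Pom59} give
$$
cn_k^{-2}\le\pi_k(x)\le Cn_k^2\qquad(x\in X_k),
$$
with constants depending on $K$ and $X_0$. Since $\|\Pi_k\|_K\ge\Cpct(K)^{n_k+1}$, the sets $X_k$ are asymptotically Fekete. They are therefore distributed in the limit according to $\om$, and so are the sets $X_k\setminus X_{k-1}$. As $\om$ has support $J$, there are probability measures $\nu_k\to\nu$ on $X_k\setminus X_{k-1}$ with all weights at least $n_k^{-2}$.

Define $\mu$, up to a normalizing factor, by giving unit mass to the points of $X_0$ and setting
$$
\mu(\{x\})=\frac{n_k^{-k}}{\nu_k(\{x\})\,\pi_k(x)^2}=n_k^{-k+O(1)}\qquad(x\in X_k\setminus X_{k-1}).
$$
Its support is $J$. For $\deg P\le n_k$, Lagrange interpolation gives
\begin{equation}\label{bm}
\|P\|_K^2\le n_k^{k+O(1)}\int_{X_k}|P|^2d\mu .
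\end{equation}
Thus $\|P_n\|_K=e^{o(n)}$, and $\mu$ is $n$th root regular \cite[Section 3.2]{ST}. Also $\mu(J\setminus X_k)\le n_k^{-2k+O(1)}$. So by \eqref{bm}, the points outside $X_k$ change the norm of a polynomial of degree $n_k$ only by a factor $1+o(1)$.

From now on $n=n_k$. A monic polynomial of degree $n$ can be written as
$$
\Pi_k(z)\sum_{x\in X_k}\frac{e_x}{z-x},\qquad\sum e_x=1 .
$$
Let $w$ be the probability vector on $X_k$ proportional to $1/(\mu(\{x\})\pi_k(x)^2)$. The squared norm of the polynomial on $X_k$ is a constant multiple of
$$
\sum|e_x|^2/w_x=1+\sum|e_x-w_x|^2/w_x .
$$
For the monic orthogonal polynomial we therefore have $\sum|e_x-w_x|\to0$. The points of $X_{k-1}$ have $\mu$-mass at least $n_k^{-k/2-O(1)}$, so $w-\nu_k\to0$ in total variation. Hence, locally uniformly in $\Om$,
\begin{equation}\label{asym}
P_n=\gamma_n\Pi_k\,(C_\nu+o(1)),\qquad|\gamma_n\Pi_k|^{1/n}\to e^g .
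\end{equation}

Let $z_1,\dots,z_m$ be the zeros of $C_\nu$ in $V_{2\eps}$. Surround the distinct ones by small disks in $V_\eps$, with disjoint closures that contain no other zeros. By \eqref{asym} and Rouch\'e's theorem, for large $k$ and every $y\in K_n$, the polynomial $P_n-y$ has as many zeros in each disk as $C_\nu$. These $m$ zeros belong to $V_\eps\cap K_n$. Average their normalized counting measure over $y$ with respect to the equilibrium measure of $K_n$, and call the result $\rho$.

Let $z$ lie in the disk around $z_j$, and let $y_1,\dots,y_l$ be the zeros of $P_n-y$ in that disk. If the disks are small enough, the maximum principle on the doubled disk gives
$$
|P_n(z)-y|\le e^{n(g(z_j)+\eps)}\prod|z-y_i| .
$$
By Frostman's theorem, and since $\Cpct(K_n)\to\Cpct(K)$, it follows that
$$
\int\log|z-z'|\,d\rho(z')\ge-\frac nm(g(z_j)+\eps)-O(1).
$$
Integrating with respect to $\rho$ and using Lemma \ref{fek}(ii) and Theorem \ref{sum}, we obtain
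$$
\log\Cpct(V_\eps\cap K_n)\ge-\frac{2n}{m^2}\sum_jg(z_j)-O(1)\ge-\frac{Cn\sqrt{\log m}}{m^2}-O(1),
$$
with $C$ absolute. The lower bound \eqref{many} for $m$ completes the proof.
\eop

\section{The orthogonal polynomials for measures on a connected Julia set}\label{sec6}

Let $Q$ be a monic polynomial of degree $d\ge2$ with connected filled Julia set $K$. Then $\Cpct(K)=1$, and $\om$ is the measure of maximal entropy. In this case $W$ is essentially a Birkhoff sum, as in the work of Przytycki, Urba\'nski and Zdunik \cite{PUZ}. Proposition \ref{key} then gives exact asymptotics, with no hyperbolicity assumption.

\begin{thm}
The limit
$$
\sigma_Q^2=\lim_{k\to\infty}\frac1k\int\bigl(\log|(Q^k)'|-k\log d\bigr)^2d\om
$$
exists, and both $Z_K(n)$ and $Z'_K(n)$ are equal to
$$
(\sigma_Q+o(1))\sqrt{\frac{2\log n}{\pi\log d}} .
$$
Moreover, $\sigma_Q>0$ unless $K$ is a disk or a segment.
\end{thm}
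{\it Proof.} Summing over the critical points $c$ of $Q$, all of which lie in $K$, put
$$
h_s(\theta)=\sum_c\log\bigl|(\psi(\zeta)-c)/\zeta\bigr|,\qquad\zeta=e^{s+i\theta}.
$$
Differentiating $\psi(\zeta^d)=Q(\psi(\zeta))$ gives $W(s,\theta)=h_s(\theta)+W(ds,d\theta)$. The boundary function $h_0=\log|Q'\circ\psi|-\log d$ has mean zero. By Milin's lemma on logarithmic coefficients \cite[Chapter 5]{Duren}, its Fourier coefficients satisfy
\begin{equation}\label{milin}
\sum_{|j|\le N}|j|\,|\hat h_0(j)|^2\le C_d\log(2N).
\end{equation}
In particular, $\|h_s-h_0\|_2\le C_ds^{1/3}$. With $S_k(\theta)=\sum_{j<k}h_0(d^j\theta)$, we have
\begin{equation}\label{birk}
W(d^{-k},\theta)-S_k(\theta)=\sum_{i=1}^k(h_{d^{-i}}-h_0)(d^{k-i}\theta)+O(1).
\end{equation}
For $\phi\in L^2$, the quantity $N^{-1/2}\av{\max_{j<N}|\phi(d^j\theta)|}$ is at most $\|\phi\|_2$ and tends to zero. Dominated convergence in $i$ therefore gives
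$$
\MM_K(d^{-N})=\av{\max_{k\le N}S_k}+o(\sqrt N).
$$

Let $\mathcal L$ be the transfer operator of $\theta\mapsto d\theta$. By \eqref{milin}, $\|\mathcal L^kh_0\|_2^2\le C_dkd^{-k}$ for $k\ge1$. Following Gordin \cite{Gordin}, put $u=\sum_{k\ge1}\mathcal L^kh_0$ and $\xi(\theta)=h_0(\theta)+u(\theta)-u(d\theta)$. Then $\mathcal L\xi=0$, so the functions $\xi(d^j\theta)$ form a stationary ergodic sequence of reverse martingale differences. Their partial sums differ from $S_k$ by $u(\theta)-u(d^k\theta)$. Hence $\sigma_Q$ exists and equals $\|\xi\|_2$. The martingale invariance principle \cite[Theorem 23.1]{Bill}, applied in reversed time, and Doob's inequality give
$$
\av{\max_{k\le N}S_k}=(\sigma_Q+o(1))\sqrt{2N/\pi}.
$$
The asymptotic formula now follows from Proposition \ref{key}.

If $\sigma_Q=0$, then $S_k$ is bounded in $L^2$, and by \eqref{birk} so is $W(d^{-k},\cdot)$. Then $\psi'$ has finite non-zero angular limits almost everywhere, so $\om$ is absolutely continuous with respect to length \cite[Chapter 6]{Pom}. By Zdunik's theorem \cite{Zdunik}, $\om$ is singular with respect to length unless $Q$ is conjugate to $z^d$ or, up to sign, to a Chebyshev polynomial. In those cases $K$ is a disk or a segment.
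\eop

\end{document}
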